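# A priori bounds for superlinear elliptic inequalities from the interior growth lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sirakov proved a priori bounds for pairs of superlinear elliptic inequalities by combining three estimates up to the boundary: a quantitative Hopf lemma, a global weak Harnack inequality, and a local maximum principle with unbounded potential. We give a short proof that uses none of them. The only estimate it quotes is the interior growth lemma of Krylov and Safonov. It also gives a larger range of exponents.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain and $T$ a relatively open $C^{1,1}$ portion of $\partial\Omega$. Let $\Omega'$ be a bounded domain with $\overline{\Omega'}\subset\Omega\cup T$, and put $d(x)=\operatorname{dist}(x,T)$. Let $b,h\ge0$ belong to $L^q(\Omega)$, $q>n$. With $\mathcal M^\pm$ the Pucci operators of ellipticity $0<\lambda\le\Lambda$, write
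$$P^\pm w=\mathcal M^\pm(D^2w)\pm b|Dw|.$$

Let $f(x,s),g(x,s)\ge0$ be measurable in $x$ and continuous in $s\ge0$, and let $\xi$ be an increasing bijection of $[0,\infty)$. Assume that, for some $a_0,r,\beta>0$:

- $f(x,s)/s\to\infty$ as $s\to\infty$, uniformly on a set $\omega\subset\Omega'$ of positive measure;
- $g(x,s)\le a_0(1+s^r)$;
- $\xi(s)=O(s^\beta)$ as $s\to\infty$.

As in [S], let $p^*$ be the global integrability exponent of supersolutions. It is the supremum of the $p>0$ such that every positive $w$ with $a_{ij}\partial_{ij}w+b_i\partial_iw\le0$, where $\lambda I\le(a_{ij})\le\Lambda I$ and $\|b_i\|_q\le\|b\|_q$, is locally in $L^p$ up to any $C^{1,1}$ boundary portion. Demanding a uniform estimate, as in the global weak Harnack inequality, can only decrease $p^*$, so that definition is covered too.

By the *interior case* we mean $\Omega'\Subset\Omega$, with constants allowed to depend on $\operatorname{dist}(\Omega',\partial\Omega)$. There one may use the larger exponent $p^*$ defined by interior integrability of possibly unbounded supersolutions.

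**Theorem 1.** *Let $u\in C(\Omega\cup T)$ be nonnegative, with $u=0$ on $T$, and put $v=\xi(u)$. Suppose that, in the viscosity sense,*
$$P^-u\le h-f(x,u),\qquad P^+v\ge-h-g(x,v)\qquad\text{in }\Omega.\tag{1}$$
*If*
$$r<1+\frac{2p^*}{\beta n},\tag{2}$$
*then $u\le C$ and $\xi(u)\le Cd$ in $\Omega'$.*

The constant depends only on $n,\lambda,\Lambda,q,\|b\|_q,\|h\|_q,a_0,r,\beta,\xi,f$, on $\operatorname{diam}\Omega'$, on the $C^{1,1}$ norm of $T$, and on $\operatorname{dist}(\Omega',\partial\Omega\setminus T)$. We regard $\omega$ as given with $f$. Remark 1 shows that only $|\omega|$ and the rate of superlinearity matter.

**Theorem 2.** *Replace the Pucci terms in (1) by $\operatorname{div}(A^{(1)}Du)$ and $\operatorname{div}(A^{(2)}Dv)$, where $A^{(i)}\ge\lambda I$ and $\|A^{(i)}\|_{W^{1,q}(\Omega)}\le\Lambda$. Let $u\ge0$ and $v=\xi(u)$ belong to $H^1(\Omega)$, vanish on $T$, and satisfy these inequalities weakly. Then the same conclusion holds if $r<1+\frac2{\beta(n-1)}$. In the interior case it holds if $r<1+\frac2{\beta(n-2)}$, with no restriction when $n=2$.*

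### What was known

Sirakov [S, Theorems 1 and 2] proved Theorem 2, and proved Theorem 1 for $r<1+p^*/(\beta n_*)$. Here $n_*\in[n/2,n]$ is the critical integrability exponent in the local maximum principle. For $\beta=1$, Theorem 2 has the Brezis–Turner exponent [BT], which is optimal [So].

The argument in [S] is the only proof I know. It is a brief deduction from the three estimates named in the abstract, and the work lies in those estimates. Their proofs in [S1] use the interior weak Harnack inequality, global $W^{2,q}$ solvability, the boundary Harnack inequality for solutions, and an ink-spots iteration. Theorem 2 needs in addition a weighted Moser iteration up to the boundary [S2]. See [RSS] for later work on these estimates.

### What is new

Of these ingredients, our proof of Theorem 1 keeps only the interior weak Harnack inequality, in the form of a growth lemma. It solves no Dirichlet problem and does not flatten the boundary. It never estimates an integral of $u$, so the intermediate bound [S, Theorem 3] is bypassed.

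Condition (2) is Sirakov's condition with $n_*$ replaced by $n/2$, so Theorem 1 contains his theorem. It is stronger whenever $n_*>n/2$, for example when $\Lambda>(n-1)\lambda$. See [CTW] for the sharp exponent in the maximum principle.

The idea is as follows. Superlinearity bounds $u$ at some point. A barrier then shows that $\inf_{B_\rho}u\le C\rho^{-\gamma}$ on every small ball, for any $\gamma>n/p^*$. On the other hand, a peak of $v$ of height $M$ has width at least about $M^{-(r-1)/2}$. Under (2), these two facts bound $M$.

The individual devices are classical. Lemma 1 is Cabré's argument [Ca], and the ODE in Lemma 2 is Miller's [Mi]. Step 2 is a Hadamard-type comparison, as in [AS, Le]. Step 3 uses the point selection familiar from the Krylov–Safonov Harnack inequality and from [PQS]. Step 4 is a dyadic iteration in the spirit of [Sa].

## 2. Tools

Put $\tau=1-n/q>0$, and extend $b,h,g$ by zero outside $\Omega$. Viscosity means $L^q$-viscosity [CCKS]. We use two standard consequences of the definition, for $k\in L^q$.

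- If $\phi\in W^{2,q}_{\rm loc}$, then $P^-w\le k$ implies $P^+(\phi-w)\ge P^-\phi-k$, and $P^+w\ge-k$ implies $P^+(w-\phi)\ge-k-P^+\phi$.
- If $P^+w\ge-k$ with $k\ge0$, then $w^+$ satisfies the same inequality. This remains true after extending $w^+$ and $k$ by zero across a boundary portion where $w\le0$.

The one estimate we quote is the following.

**Growth lemma.** *Let $0<\mu<1$ and $\rho\le1$. Let $w\ge0$ satisfy $P^-w\le k$ in $B_{2\rho}$. If $|\{w\ge M\}\cap B_\rho|\ge\mu|B_\rho|$, then*
$$M\le C_\mu\Big(\inf_{B_\rho}w+\rho^{1+\tau}\|k\|_{L^q(B_{2\rho})}\Big),\tag{G}$$
*where $C_\mu$ depends only on $\mu,n,\lambda,\Lambda,q,\|b\|_q$.*

This is the interior weak Harnack inequality, rescaled and combined with Chebyshev's inequality. See [CC, Theorem 4.8] and, for $b\in L^q$, [KS, Section 4].

**Lemma 1 (maximum principle).** *Let $\rho\le1$, and let $D$ be a bounded open set with $|B_\rho(x)\setminus D|\ge\mu|B_\rho|$ for all $x\in D$. If $w\in C(\overline D)$, $P^+w\ge-k$ in $D$ with $k\ge0$, and $w\le0$ on $\partial D$, then*
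$$\sup_Dw\le C_\mu\,\rho^{1+\tau}\|k\|_{L^q(D)}.$$

*Proof.* Suppose $M=\max w=w(x)>0$. Extend $w^+$ by zero and apply (G) to $M-w^+$ in $B_{2\rho}(x)$. This function vanishes at $x$ and equals $M$ outside $D$. ∎

In particular, Lemma 1 applies with $\mu=\frac12$ whenever $D$ lies in a ball of radius $\rho/2$.

The next lemma provides a substitute for the Poisson kernel. It is the only place where the definition of $p^*$ is used.

**Lemma 2 (barrier).** *Let $\alpha>n/p^*$. There are an open cone $\Gamma\subset\{y_n>0\}$ and a positive function $\Psi\in C^{1,1}_{\rm loc}(\Gamma)$, homogeneous of degree $-\alpha$ and vanishing continuously on $\partial\Gamma\setminus\{0\}$, such that $\mathcal M^-(D^2\Psi)\ge0$. For the interior exponent, the same holds with $\Gamma=\mathbb R^n\setminus\{0\}$.*

*Proof.* For the interior exponent take $\Psi=|y|^{-\alpha}$. Then $\mathcal M^-(D^2\Psi)$ has constant sign. It is positive, since otherwise $\Psi$ would be a supersolution not in $L^{n/\alpha}_{\rm loc}$.

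In general, try $\Psi=|y|^{-\alpha}\psi(\theta)$, where $\theta$ is the angle between $y$ and $e_n$. On $|y|=1$, in a spherical frame,
$$D^2\Psi=\begin{pmatrix}\alpha(\alpha+1)\psi&-(\alpha+1)\psi'\\-(\alpha+1)\psi'&\psi''-\alpha\psi\end{pmatrix}\oplus(\psi'\cot\theta-\alpha\psi)I_{n-2}.$$
By uniform ellipticity, $\mathcal M^-(D^2\Psi)=0$ is an ODE
$$\psi''=F(\psi,\psi',\psi'\cot\theta),$$
where $F$ is Lipschitz, $F(0)=0$, and $F$ is nonincreasing in its last argument.

This ODE has a $C^{1,1}$ solution on $[0,\pi/2]$ with $\psi(0)=1$ and $\psi'(0)=0$. To see this, solve it with $\min(\cot\theta,j)$ in place of $\cot\theta$. The monotonicity of $F$ gives $|\psi'|'\le C(|\psi|+|\psi'|)$. By Gronwall's inequality, $|\psi|\le C$ and $|\psi'|\le C\theta$. Hence $|\psi''|\le C$ uniformly in $j$, and a subsequence converges in $C^1$ as $j\to\infty$.

Thus $\Psi$ is a $C^{1,1}_{\rm loc}$ solution of $\mathcal M^-(D^2\Psi)=0$ in the half-space, and therefore of a linear equation with ellipticity $\lambda,\Lambda$. It is not in $L^{n/\alpha}$ near $0$. Since $n/\alpha<p^*$, it cannot be positive. So $\psi$ has a first zero $\theta_0\le\pi/2$, and we take $\Gamma=\{\theta<\theta_0\}$. ∎

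## 3. Proof of Theorem 1

By (2), we can fix exponents with
$$n/p^*<\alpha<\gamma,\qquad\beta\gamma<\sigma,\qquad\sigma(r-1)<2.\tag{3}$$

Let $N_t=\{x\in\mathbb R^n:\operatorname{dist}(x,\Omega')<t\}$. Fix $\delta\in(0,1]$ so small that $\partial\Omega\cap N_{5\delta}\subset T$, and that each point of this set has interior and exterior tangent balls of radius $2\delta$. In the interior case, require $N_{5\delta}\subset\Omega$. Then
$$\text{each }x\in\overline\Omega\cap N_{2\delta}\text{ lies on the boundary of a ball of radius }\delta\text{ contained in }\Omega.\tag{4}$$

Extended by zero, $v$ is continuous and satisfies its inequality in $N_{2\delta}$. Also $P^-u\le h$ in $\Omega$. Write
$$m(x,\rho)=\inf_{B_\rho(x)\cap\Omega}u.$$
Constants $C,c>0$ never depend on $u$.

### Step 1. $m(x,\rho)\le C(\rho)$ for $x\in\Omega\cap N_{2\delta}$

Let $z\in\omega$ be a density point of $\omega$. Let $B=B_t(z)$, where $B_{2t}(z)\subset\Omega$ and the small radius $t$ will be fixed independently of $u$. Put
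$$m=\inf_Bu,\qquad\phi=Km\big(1-|x-z|^2/t^2\big),$$
where $K=8C_\mu$ with $\mu=2^{-n}$. Then $P^-\phi\ge-2n\Lambda Kmt^{-2}-2Kmt^{-1}b$ in $B$.

By superlinearity, there is $m_0=m_0(t)\ge1$ such that $m\ge m_0$ implies $f(x,u)\ge2n\Lambda Kmt^{-2}$ on $B\cap\omega$. Suppose $m\ge m_0$. Then
$$P^+(\phi-u)\ge-Cm\big(t^{-2}\chi_{B\setminus\omega}+t^{-1}b+h\big)\quad\text{in }B,$$
and Lemma 1 gives
$$\phi-u\le Cm\Big[\big(|B\setminus\omega|/|B|\big)^{1/q}+t^\tau\Big],$$
with $C$ independent of $t$. Fix $t$ so small that the right side is at most $Km/4$.

Then $u\ge Km/2$ on $B_{t/2}(z)$, and (G) gives $4m\le m+\|h\|_q$. So in all cases $\inf_Bu\le\max(m_0,\|h\|_q)$.

Since $\Omega'$ is bounded and connected and $T$ is $C^{1,1}$, a Harnack chain of at most $C(\rho)$ balls $B^i$ leads from $B$ to a ball inside $B_\rho(x)$. That is, the doubled balls lie in $\Omega$, and consecutive balls overlap in a fixed proportion. By (G), $\inf_{B^{i+1}}u\le C(\inf_{B^i}u+1)$. This proves the claim.

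### Step 2. $m(x,\rho)\le C\rho^{-\gamma}$ for $x\in\Omega\cap N_\delta$ and $\rho\le1$

Take $\Psi$ from Lemma 2, normalized so that $\Psi\le1$ on $|y|=1$. Fix a closed unit ball $\overline{B_1(y_0)}\subset\Gamma$. On $B_R(Ry_0)$ we have $\Psi\ge cR^{-\alpha}$. Since $\gamma>\alpha$, we can fix $R\ge2$ so large that $\eta:=R^{-\gamma}\le\frac12$ and
$$|y|>1,\qquad\Psi(y)\ge3\eta\qquad\text{for }y\in B_R(Ry_0).$$
The set $D=\{y\in\Gamma:|y|>1,\ \Psi(y)>\eta\}$ has compact closure in $\Gamma$.

Let $x\in\Omega\cap N_{2\delta}$ and $\rho\le\rho_0$, where $\rho_0$ is a small constant. Rotate the coordinates so that the ball in (4) is $B_\delta(x+\delta e_n)$. Since $\overline D$ is compact in $\{y_n>0\}$, we have $x+\rho\overline D\subset\Omega$ if $\rho_0$ is small. In the interior case this inclusion follows from the boundedness of $D$.

Put $m=m(x,\rho)$ and
$$\phi(x+\rho y)=m\,(\Psi(y)-\eta),\qquad y\in\overline D.$$
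On $\partial D$, either $|y|=1$, and then $\phi\le m\le u$, or $\Psi=\eta$, and then $\phi=0\le u$. Inside, $P^+(\phi-u)\ge-Cm\rho^{-1}b-h$. So for small $\rho_0$, Lemma 1 gives
$$\phi-u\le C\rho^\tau(m+1)\le\eta(m+1).$$
On $B_{R\rho}(x')$, where $x'=x+R\rho y_0$, we have $\phi\ge2\eta m$, and hence $u\ge\eta(m-1)$. As $\eta\le\frac12$, this yields
$$m(x,\rho)+1\le R^\gamma\big(m(x',R\rho)+1\big).\tag{5}$$

Start from $x\in\Omega\cap N_\delta$ and apply (5) until the radius first exceeds $\rho_0$. The centre moves by at most $2R\rho_0|y_0|$ in total. This is less than $\delta$ for small $\rho_0$, so the centres stay in $\Omega\cap N_{2\delta}$. The accumulated factor is at most $C\rho^{-\gamma}$, and Step 1 bounds the last infimum by $C(\rho_0)$. This proves the claim.

### Step 3. $v\le C$ in $N_{\delta/2}$

Let $\ell(x)=\delta-\operatorname{dist}(x,\Omega')$. Let $K^\sigma$ be the maximum of $\ell^\sigma v$ over $\overline{N_\delta}$, attained at $x_0$. It suffices to bound $K$, so suppose $K$ is large. Put
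$$M=v(x_0),\qquad\rho=M^{-1/\sigma}=\ell(x_0)/K\le1/K.$$
On $B_{2\rho}(x_0)$ we have $\ell\ge(1-2/K)\ell(x_0)$. Hence
$$w=(1-2/K)^{-\sigma}-v/M$$
is nonnegative there, and it satisfies $P^-w\le k:=CM^{r-1}+h$. By (3),
$$w(x_0)+\rho^{1+\tau}\|k\|_{L^q(B_{2\rho}(x_0))}\le C\big(K^{-1}+\rho^{2-\sigma(r-1)}+\rho^{1+\tau}\big)\le CK^{-c}.\tag{6}$$

By (4), there is a ball $B_{\rho/2}(x_1)\subset\Omega\cap B_\rho(x_0)$. There are two cases.

*Case 1: $v\le M/2$ on at least half of $B_{\rho/4}(x_1)$.* Then $w\ge\frac12$ on a fixed proportion of $B_\rho(x_0)$. By (G) and (6), $\frac12\le CK^{-c}$, so $K\le C$.

*Case 2: $v>M/2$ on at least half of $B_{\rho/4}(x_1)$.* Since $M\ge K^\sigma$ is large and $\xi(s)=O(s^\beta)$, we have $u\ge cM^{1/\beta}$ on that set. By (G) for $u$ and Step 2,
$$M^{1/\beta}\le C\big(m(x_1,\rho/4)+1\big)\le C\rho^{-\gamma}=CM^{\gamma/\sigma}.$$
Since $\gamma/\sigma<1/\beta$, we get $K^\sigma\le M\le C$.

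This proves the claim. In particular, $u=\xi^{-1}(v)\le C$ in $\Omega'$.

### Step 4. $v\le Cd$ in $\Omega'$

We now have $P^+v\ge-C-h$ in $N_{\delta/2}$. Put $a=\delta/8$. By Step 3, it suffices to consider $x\in\Omega'$ with $d(x)<a$. Let $B_a(z)$ be the exterior ball tangent to $T$ at the point nearest to $x$. For $0<t\le a$, put
$$\phi(y)=|y-z|-a,\qquad D_t=\Omega\cap\{\phi<t\}\subset N_{\delta/2},\qquad S(t)=\max\Big\{1,\ \frac1t\sup_{D_t}v\Big\}.$$

The function $w=v-S(t)\phi$ is nonpositive on $\partial D_t$, and $P^+w\ge-CS(t)(1+b+h)$ in $D_t$. As $D_t$ lies in a spherical shell of width $t$, Lemma 1 applies with $\rho=3t$ and $\mu=3^{-n}$. It gives $v\le S(t)(\phi+Ct^{1+\tau})$ in $D_t$. Hence
$$S(t/2)\le(1+Ct^\tau)\,S(t).$$
Since $S(a)\le C$ and $\prod_j(1+C2^{-j\tau})<\infty$, the numbers $S(2^{-j}a)$ are bounded. Therefore $v(x)\le C\phi(x)\le Cd(x)$. Theorem 1 is proved. ∎

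## 4. Proof of Theorem 2

Use the same four steps with $P^\pm w=\operatorname{div}(ADw)\pm b|Dw|$. Here $A=A^{(1)}$ for functions formed from $u$, and $A=A^{(2)}$ for functions formed from $v$. By Morrey's embedding, $A$ is bounded in $C^{0,\tau}$ on $\overline\Omega$ near $\Omega'$. Extend it by $\lambda I$ outside $\Omega$.

Suprema and infima are now essential ones, and boundary inequalities are meant in the $H^1$ sense. The two rules of Section 2 still hold. Estimate (G) is now the interior De Giorgi–Moser estimate; see [GT, Theorem 8.18] and, for $b\in L^q$, [Tr]. Three points need checking.

**Maximum points.** We have $g(x,v)\le V(1+v)$, where $V=C(1+u)^{\beta(r-1)_+}$. Since $u\in H^1$, Sobolev's embedding and the condition on $r$ give $V\in L^n$ near $\Omega'$. So the zero extension of $v$ is locally bounded, as is every $H^1$ subsolution of a linear equation with such coefficients [Tr]. Only this qualitative fact is used, and it is unnecessary if $u$ is continuous.

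In Lemma 1 and Step 3, choose the maximum point and maximum value using the essential upper semicontinuous envelope. The point $x_0$ may then lie on $T$, which (4) allows.

**Steps 1 and 4.** For smooth $\phi$,
$$|\operatorname{div}(AD\phi)-A:D^2\phi|\le C|DA||D\phi|.$$
So both computations hold with $b+C|DA|\in L^q$ in place of $b$, and with a bound for $|A|$ in place of $\Lambda$.

**Step 2.** After the rotation, let $A_0$ be the symmetric part of $A(x)$, and put $Q(y)=y\cdot A_0^{-1}y$. In place of Lemma 2, use the Poisson kernel
$$\Psi=y_nQ^{-n/2},\qquad\Gamma=\{y_n>0\},\qquad\alpha=n-1.$$
In the interior case, use $\Psi=Q^{-\alpha/2}$ with $\alpha$ slightly larger than $n-2$. In both cases $A_0:D^2\Psi\ge0$, and the hypothesis on $r$ allows the choice of $\gamma,\sigma$ in (3). The constants attached to $\Psi$ are uniform in $x$, because the eigenvalues of $A_0$ are bounded above and below.

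On $x+\rho D$ we have $|A-A(x)|\le C\rho^\tau$, so
$$P^-\phi\ge-Cm\big(\rho^{\tau-2}+\rho^{-1}(b+|DA|)\big).$$
The right side has norm at most $Cm/\rho$ in $L^q(x+\rho D)$, exactly as before. ∎

## 5. Remarks

These remarks are not used above.

**Remark 1 (the shape of $\omega$ is irrelevant).** The constant can be made to depend on $f$ only through $|\omega|$ and the function $s\mapsto\inf_\omega f(\cdot,s)$. It suffices to change the paraboloid in Step 1, using a classical interior fact that goes back to Krylov [Kr]. If $E\subset B_{1/2}$ and $|E|\ge\nu>0$, there is $\phi_E\in W^{2,q}(B_1)$, vanishing on $\partial B_1$, with
$$\phi_E\ge\tfrac34\text{ in }B_{1/2},\qquad|D\phi_E|\le C(\nu),\qquad\mathcal M^-(D^2\phi_E)\ge-C(\nu)\chi_E.$$

Indeed, the solution $\zeta\ge0$ of $\mathcal M^-(D^2\zeta)=-\chi_E$ in $B_1$ with zero boundary values is bounded in $W^{2,q}\subset C^1$ [Wi]. By [CC, Lemma 7.8], $D^2\zeta\ge-s(\sup\zeta)I$ in $B_{1/2}$ outside a set of measure $Cs^{-\varepsilon}$. Take $s$ so that this measure is less than $\nu$. The equation on $E$ then gives $\sup\zeta\ge c(\nu)$. The gradient bound and (G) give $\zeta\ge c'(\nu)$ in $B_{1/2}$, so a multiple of $\zeta$ serves as $\phi_E$.

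For small $t$, at least half of $\omega$ lies at distance greater than $2t$ from $\partial\Omega$. Cover that part by $Ct^{-n}$ balls $B_{t/2}(z)$ centred in it. For one of them, the set $E=B_{1/2}\cap t^{-1}(\omega-z)$ has measure at least $\nu=c|\omega|$, independently of $t$. Run Step 1 with $\phi=Km\,\phi_E((x-z)/t)$. The error term containing $\chi_{B\setminus\omega}$ disappears, so the choice of $t$ involves $\omega$ only through $|\omega|$.

**Remark 2 (the domain in the definition of $p^*$).** In [S, Theorems 3 and 5], as here, $p^*$ is a structural constant independent of the domain. Lemma 2 also holds if $p^*$ is defined using only supersolutions in the given $\Omega$ and integrability near one point of $T$.

Indeed, if $\psi>0$ on $[0,\pi/2]$, it continues as a positive solution slightly beyond $\pi/2$. After a rigid motion, $\Psi$ is then a positive solution in $\Omega$ near the given point. Multiply it by a cutoff, and add a large multiple of the bounded positive strict supersolution $C-|x-z|^{-\kappa}$, where $z\notin\overline\Omega$ and $\kappa$ is large. The result is a positive supersolution in $\Omega$ that is not in $L^{n/\alpha}$ near that point.

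**Remark 3 (an explicit range).** With $\kappa=\Lambda/\lambda$, Leoni [Le] showed that $\Psi=y_n^\kappa|y|^{1-\kappa(n+1)}$ satisfies $\mathcal M^-(D^2\Psi)\ge0$ in the half-space. Using it in place of Lemma 2 proves Theorem 1 in the explicit range
$$r<1+\frac{2}{\beta\,(n\Lambda/\lambda-1)}.$$
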